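# A short proof of the rigidity of minimal surface entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the theorem of Calegari–Marques–Neves and Jiang that, on a closed hyperbolic manifold of odd dimension, the hyperbolic metric uniquely minimizes minimal surface entropy among metrics of curvature at most $-1$. Rigidity follows by adding up the angles of seven triangles in a pair of pants. We use no curvature estimates or compactness theory for minimal surfaces, no unipotent dynamics, and no frame flow in variable curvature.

## 1. Introduction

Let $(M,h_0)=\Gamma\backslash\mathbb H^n$ be a closed orientable hyperbolic manifold. A *surface subgroup* $\Pi<\Gamma$ is the injective image of the fundamental group of a closed orientable surface of genus $g\ge2$. We write $|\chi(\Pi)|=2g-2$.

Let $S_\epsilon(M)$ be the set of conjugacy classes of surface subgroups whose limit set is a $(1+\epsilon)$-quasicircle. This means the image of a round circle under a quasiconformal homeomorphism of $S^{n-1}$ with linear dilatation at most $1+\epsilon$ almost everywhere.

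For a metric $h$ on $M$, let $\operatorname{area}_h(\Pi)$ be the infimum of the areas of immersions representing $\Pi$. Put

$$
E_\epsilon(h)=\liminf_{L\to\infty}\frac{\ln\#\{\Pi\in S_\epsilon(M):\operatorname{area}_h(\Pi)\le4\pi(L-1)\}}{L\ln L},
\qquad E(h)=\lim_{\epsilon\to0}E_\epsilon(h).
$$

Let $E_{\rm vol}(h)$ denote the volume entropy.

**Theorem.** *Let $n\ge3$ be odd.*

*(a) Every metric $h$ on $M$ satisfies $E(h)\le2E_{\rm vol}(h)^2$.*

*(b) If $h$ has sectional curvature at most $-1$, then $E(h)\ge E(h_0)=2$. If equality holds, then $h$ is isometric to $h_0$.*

### Previous proofs

The case $n=3$ is due to Calegari, Marques and Neves [CMN]. See also Labourie's account [L], and the developments in [LN, MN]. The general case is due to Jiang [J], whose proof is the only one I know for $n\ge5$.

The proofs in [CMN, J] start from the well-distributed, nearly geodesic surfaces of Kahn–Marković [KM1] and Hamenstädt [H]. They then take four steps:

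1. They estimate the curvature of the $h_0$-minimal representatives. In higher codimension this uses geometric measure theory.
2. Assuming $E(h)=2$, they extract totally geodesic planes as limits of $h$-minimal surfaces.
3. They find a dense such plane using the theorems of Ratner and Shah, together with McMullen–Mohammadi–Oh or Mozes–Shah.
4. They conclude with the Brin–Gromov ergodicity theorem for the frame flow of $h$.

### What is new

The theorem is known; the contribution is a proof that avoids all four steps. One tangent plane of curvature less than $-1$ determines three open sets at infinity. Any pair of pants whose cuffs have ends in these sets can be filled with area at most $2\pi-\kappa$, for a fixed $\kappa>0$. This observation (§2) replaces steps 2–4. Step 1 is replaced by the Hölder continuity of quasiconformal maps (§3).

We still need the Kahn–Marković–Hamenstädt surfaces, in the following form.

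Let $S$ be a closed hyperbolic surface with a geodesic pants decomposition, and let $\rho:\pi_1S\to\Gamma$ be injective. The seams cut each pair of pants into two hexagons. A lift of a hexagon to $\tilde S$ has three sides on lifted cuffs. Let $\gamma_0,\gamma_1,\gamma_2\in\pi_1S$ generate the stabilizers of these three lines.

Given a triple $U=(U_0,U_1,U_2)$ of open subsets of $S^{n-1}$, call a pair of pants *$U$-marked* if, for some such lift and numbering and some $\gamma\in\Gamma$, each $\rho(\gamma_j)$ has a fixed point in $\gamma U_j$.

**Proposition 1.** *Let $n\ge3$ be odd and let $U_0,U_1,U_2$ be nonempty and open. There is $c>0$ such that, for every $\epsilon>0$, there are a closed connected oriented $S$ and an injective $\rho$ as above with these properties:*

- *$\rho(\pi_1S)$ is convex cocompact and its class lies in $S_\epsilon(M)$;*
- *at least a fraction $c$ of the pants are $U$-marked.*

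Given these surfaces, the whole proof is §§2–3. Proposition 1 is not stated in this form in [H], so §4 proves it directly from exponential mixing. That section follows [KM1, H], with a shortcut: the pants are matched by a time change of a flow.

### Standard results used

Besides basic hyperbolic and comparison geometry [BH, CDP] and Mostow rigidity, §§2–3 use the following.

- **(F1)** A geodesic triangle in a complete CAT$(-1)$ space is filled by a 1-Lipschitz map from its comparison triangle in $\mathbb H^2$ (Reshetnyak; see [LS]).
- **(F2)** A $\pi_1$-injective map from a surface of genus at least 2 to $(M,h_0)$ is homotopic to a map that is 1-Lipschitz for some hyperbolic metric on the surface (Thurston's pleated surfaces; see [C, Ch. 3]).
- **(F3)** Every metric on a closed surface with $\chi<0$ satisfies $E_{\rm vol}^2\cdot\operatorname{area}\ge2\pi|\chi|$ [K, BCG].
- **(F4)** A quasiconformal homeomorphism of $S^{n-1}$ with linear dilatation at most $K$ almost everywhere is Hölder with exponent $1/K$ [G].
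- **(F5)** A surface group has $(2+o(1))\,d\,(d!)^{|\chi|}$ subgroups of index $d$ as $d\to\infty$ [MP].

As usual, $\operatorname{area}_h(\Pi)$ may be computed using Lipschitz maps instead of immersions. For $n\ge4$ this follows by smoothing and general position, and for $n=3$ from [SY].

## 2. The area estimate

Assume $h$ has curvature at most $-1$, and let $X$ be the universal cover of $(M,h)$. This is a CAT$(-1)$ space. By the Morse lemma, its boundary is equivariantly identified with $S^{n-1}$. Each nontrivial element of $\Gamma$ has an axis in $X$ joining its two fixed points.

Write $\bar\angle_o(p,q)$ for the comparison angle in $\mathbb H^2$. It is at least the true angle, and it does not decrease as $p$ and $q$ move outward along rays from $o$ [BH, II.1–II.3].

**Lemma 2.** *Suppose $h$ is not hyperbolic. There are $o\in X$, $\kappa\in(0,1)$ and open sets $W_0,W_1,W_2\subset(X\cup S^{n-1})\setminus\{o\}$, each meeting $S^{n-1}$, such that*

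$$
\bar\angle_o(p_0,p_1)+\bar\angle_o(p_1,p_2)+\bar\angle_o(p_2,p_0)\ge2\pi+\kappa
\qquad\text{for all }p_j\in W_j\cap X .
$$

*Proof.* Choose a plane in some $T_oX$ with curvature $K<-1$. In it choose unit vectors $u_0,u_1,u_2$ at mutual angles $2\pi/3$. We have

$$
d(\exp tu_i,\exp tu_j)^2=t^2|u_i-u_j|^2-\tfrac13K\,|u_i\wedge u_j|^2\,t^4+O(t^5).
$$

The same formula holds in $\mathbb H^2$ with $-1$ in place of $K$. So for a small fixed $t>0$, the three comparison angles determined by the points $\exp tu_j$ all exceed $2\pi/3$.

By continuity, their sum stays at least $2\pi+\kappa$, for some $\kappa\in(0,1)$, when each $u_j$ varies in a small open set $O_j$ of unit vectors. By monotonicity we may take $W_j=\{\exp su:u\in O_j,\ t<s\le\infty\}$. ∎

**Lemma 3.** *Let $\rho:\pi_1S\to\Gamma$ be injective with image $\Pi$, where $S$ is decomposed into $m=|\chi(\Pi)|$ pairs of pants. Then $\operatorname{area}_h(\Pi)\le2\pi m$.*

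*If $h$ is not hyperbolic and $m'$ of the pants are $U$-marked, where $U_j=W_j\cap S^{n-1}$, then*
$$\operatorname{area}_h(\Pi)\le2\pi m-\kappa m'.$$

*Proof.* Cut $S$ into pants, and let $P$ be one of them. In a lifted hexagon of $P$, draw a triangle $\Delta$ with one vertex $v_j$ on the line stabilized by $\gamma_j$, for each $j$. The complement of the image of $\Delta$ in $P$ is a disc with six sides: the three cuffs and the three sides of $\Delta$. Cut this disc into four triangles. This triangulates $P$ with five triangles and three vertices.

Choose any points $p_j$ on the axes of the $\rho(\gamma_j)$ in $X$, lying in distinct $\Gamma$-orbits. Send $v_j$ to $p_j$ and extend $\pi_1P$-equivariantly to all vertices of $\tilde P$. Distinct vertices have distinct images. Send edges to geodesic segments, and fill the triangles by (F1).

Each triangle then has area at most $\pi$ minus the sum of its comparison angles. This includes degenerate triangles, which have angles $0,0,\pi$ and area zero.

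The two boundary edges at $v_j$ leave $p_j$ in opposite directions along the axis. By the triangle inequality on the unit sphere, the true angles at $v_j$ sum to at least $\pi$. Hence so do the comparison angles. The map on $P$ therefore has area at most

$$5\pi-3\pi=2\pi .$$

Now suppose $P$ is marked, and use the hexagon that shows this. The axis of $\rho(\gamma_j)$ has an end in $\gamma U_j$, so we can choose $p_j\in\gamma W_j$. Subdivide $\Delta$ into three triangles at a new interior vertex, and send that vertex to $\gamma o$. There are now seven triangles. By Lemma 2, their total area is at most

$$7\pi-3\pi-(2\pi+\kappa)=2\pi-\kappa .$$

Finally, the two sides of a lifted cuff give two equivariant maps from a line to the same axis. Join them by the linear homotopy inside that axis, which has zero area. The result is a Lipschitz map $S\to M$ that induces $\rho$ and satisfies the stated bounds. ∎

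Straightening triangulations and counting angle excess goes back to Thurston and Gromov. For CAT$(-1)$ targets, compare [MB].

## 3. Counting, and the proof of the theorem

Lemma 4 is the upper bound of [KM2], here with a short proof in all dimensions. The use of (F3) for part (a), and of finite covers for the lower bound, follows [CMN]; see also [MN, Proposition 2.1].

**Lemma 4.** *There are at most $m^me^{O(m)}$ conjugacy classes of surface subgroups with $|\chi|\le m$.*

*Proof.* By (F2), represent the subgroup by a 1-Lipschitz map $f:S\to M$ from a hyperbolic surface. The systole of $S$ is at least that of $M$. Fix $r_0$ equal to a tenth of the systole of $M$. A maximal $r_0$-separated subset of $S$ has $N=O(m)$ points, and its Delaunay cellulation has edges of length at most $2r_0$.

Delete edges separating distinct faces until one face remains. The remaining graph carries $\pi_1S$. By Euler's formula, it consists of a tree on $N$ vertices and at most $m+2$ further edges.

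Join the image of each vertex to a base point of $M$ by a shortest path. Each oriented edge then determines an element of a fixed finite subset of $\Gamma$. The labelled graph determines $f_*\pi_1S$ up to conjugacy.

For each $N$ there are at most $4^N$ trees, at most $\binom{N^2+m+2}{m+2}\le m^me^{O(m)}$ choices of further edges, and $e^{O(m)}$ labellings. ∎

Let $\delta_h(\Pi)$ be the exponential growth rate of an orbit of $\Pi$ in the universal cover of $(M,h)$. Then $\delta_h(\Pi)\le\delta_h(\Gamma)=E_{\rm vol}(h)$.

**Lemma 5.** *Let $h$ be any metric. If $\delta_h(\Pi)\le D$ for all $\Pi\in S_\epsilon(M)$, then $E_\epsilon(h)\le2D^2$.*

*Proof.* An immersion representing $\Pi$ is 1-Lipschitz for its induced metric and is $\pi_1$-injective. So the induced metric has volume entropy at most $D$. By (F3),
$$2\pi|\chi(\Pi)|\le D^2\operatorname{area}_h(\Pi).$$
Thus every class counted at level $L$ has $|\chi|\le2D^2L$. Apply Lemma 4. ∎

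**Lemma 6.** *If $\Pi\in S_\epsilon(M)$, then $\delta_{h_0}(\Pi)\le1+\epsilon$.*

*Proof.* Let $\Lambda$ be the limit set, and choose $o\in\mathbb H^n$ on a geodesic with both ends in $\Lambda$. Every point of $\Pi o$ lies on such a geodesic. By thinness of triangles, it lies within distance 1 of a ray from $o$ to $\Lambda$.

By (F4), $\Lambda$ is covered by $O(e^{(1+\epsilon)T})$ sets of visual diameter at most $e^{-T}$. Hence $\Pi o\cap B(o,T)$ lies within bounded distance of $O(e^{(1+\epsilon)T})$ segments of length $T$. The orbit is uniformly separated, so this set has $O(Te^{(1+\epsilon)T})$ points. ∎

**Lemma 7.** *If $\Pi\in S_\epsilon(M)$ is convex cocompact and $\operatorname{area}_h(\Pi)\le a|\chi(\Pi)|$ with $a>0$, then $E_\epsilon(h)\ge4\pi/a$.*

*Proof.* Put $m=|\chi(\Pi)|$. A subgroup of index $d$ in $\Pi$ has the same limit set $\Lambda$, and has area at most $dam$.

The stabilizer $\Pi'$ of $\Lambda$ in $\Gamma$ acts properly on the convex hull of $\Lambda$, on which $\Pi$ acts cocompactly. So $i=[\Pi':\Pi]$ is finite. An element of $\Gamma$ conjugating one finite-index subgroup of $\Pi$ to another lies in $\Pi'$. Hence a $\Gamma$-conjugacy class contains at most $i\cdot d$ of the subgroups of index $d$.

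By (F5), for large $d$ these subgroups give at least $(d!)^m/i$ classes. Take $d=\lfloor4\pi(L-1)/(am)\rfloor$. Then $m\ln d!\sim(4\pi/a)L\ln L$. ∎

**Proof of the theorem.** Lemma 5 with $D=E_{\rm vol}(h)$ gives (a). Lemmas 5 and 6 give $E_\epsilon(h_0)\le2(1+\epsilon)^2$, so $E(h_0)\le2$.

Let $h$ have curvature at most $-1$. Proposition 1, with any $U$, and Lemmas 3 and 7 give $E(h)\ge2$. In particular $E(h_0)=2$.

If $h$ is not hyperbolic, apply Proposition 1 with the sets $U_j$ of Lemma 3. For every $\epsilon$ we obtain a convex cocompact $\Pi\in S_\epsilon(M)$ with
$$\operatorname{area}_h(\Pi)\le(2\pi-c\kappa)\,|\chi(\Pi)|.$$
Neither $c$ nor $\kappa$ depends on $\epsilon$. By Lemma 7,

$$E(h)\ge\frac{4\pi}{2\pi-c\kappa}>2 .$$

So $E(h)=2$ forces $h$ to be hyperbolic, and hence isometric to $h_0$ by Mostow rigidity. ∎

## 4. The surfaces: proof of Proposition 1

This section involves only $h_0$. The weighted pants, the unit shear, the doubling, and the use of the centralizer of a cuff all come from [KM1, H].

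Let $G=\operatorname{Isom}^+(\mathbb H^n)$ and $F=\Gamma\backslash G$, with Haar measure normalized so that $F$ has mass one. Fix $o\in\mathbb H^2\subset\mathbb H^n$. Let $a_t$ be translation by $t$ along a geodesic of $\mathbb H^2$ through $o$, and let $r$ be rotation of $\mathbb H^2$ by $2\pi/3$ about $o$. Regard both as elements of $G$ acting trivially in the directions normal to $\mathbb H^2$.

Each $x\in F$ gives a totally geodesic isometric immersion $\mathbb H^2\to M$, $p\mapsto xp$. We call such a map a *plane*.

We use two further published results.

- **(F6) Exponential mixing** ([Mo]; see [H, Theorem 2.2]). There are $q>0$ and $k$ such that, for smooth $\psi_1,\psi_2$ on $F$ and $t\ge0$,
$$\int_F\psi_1(x)\psi_2(xa_t)\,dx=\int_F\psi_1\int_F\psi_2+O\big(e^{-qt}\|\psi_1\|_{C^k}\|\psi_2\|_{C^k}\big).$$

- **(F7) Extension** ([TV]; see also [V]). For each $\epsilon>0$ there is $\sigma>0$ with the following property. Suppose a quasisymmetric embedding $\varphi:\mathbb R\to\mathbb R^{n-1}$ satisfies
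$$\frac{|\varphi(a)-\varphi(x)|}{|\varphi(b)-\varphi(x)|}\le\frac{|a-x|}{|b-x|}+\sigma\qquad\text{whenever}\quad\frac{|a-x|}{|b-x|}\le\frac1\sigma .$$
Then $\varphi$ extends to a $(1+\epsilon)$-quasiconformal homeomorphism of $\mathbb R^{n-1}$.

Let $\xi_j=\lim_{t\to\infty}r^ja_to$. Since $G$ is transitive on triples of distinct points of $S^{n-1}$, there is a nonempty, relatively compact open set $\tilde V\subset G$ such that $g\xi_j\in U_j$ for all $j$ and all $g$ in its closure. Let $V$ be its image in $F$, and set
$$c=\tfrac12\operatorname{vol}(V).$$

Below, $R$ is large and $\eta=R^{-2}$. For maps, $f\approx f'$ means that they are uniformly within distance $O(\eta)$. Implied constants depend only on $M$. Indices $j$ are taken mod 3.

### Step 1. A measure on pairs of pants

Let $P$ be the oriented hyperbolic pair of pants with three cuffs of length $2\ell$. Join the centres $u,v$ of its two hexagons by three geodesic *edges* through the midpoints of the seams. The edges meet at angles $2\pi/3$. We choose $\ell$ so that they have length $R$. Hyperbolic trigonometry gives the following facts.

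- We have $\cosh(\ell/2)=\frac{\sqrt3}2\cosh(R/2)$, so $\ell=R+O(1)$.
- The seams have length $(2+o(1))e^{-\ell/2}$.
- As $R\to\infty$, each hexagon, seen from its centre, tends to an ideal triangle.

Number the edges counterclockwise at $u$, and so clockwise at $v$. Every point of $P$ is within distance 1 of an edge. Let $C_j$ be the cuff running along edges $j-1$ and $j+1$.

Complete $P$ by adding funnels, and let $N_j$ be the open 5-neighbourhood of edge $j$. Identify $N_j$, preserving orientation, with the 5-neighbourhood of $\{a_to:0\le t\le R\}$ in $\mathbb H^2$, with $u$ corresponding to $o$. Different $N_j$ meet only within bounded distance of $u$ or $v$.

Choose a smooth $\phi_0\ge0$ on $G$ of integral one, supported in the $\eta$-ball about the identity, with $C^k$ norm polynomial in $R$. On $F$, and on its covers $\Gamma'\backslash G$, put $\phi(x,xg)=\phi_0(g)$ for $g$ in that ball, and $\phi=0$ on all other pairs. For $\omega=(x,y,e_0,e_1,e_2)\in F^5$, define

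$$w_j=\phi(xr^j,e_j)\,\phi(yr^{-j},e_ja_R),\qquad d\mu=w_0w_1w_2\,d\omega .$$

By (F6), uniformly in $x$ and $y$,

$$\theta_j(x,y):=\int_Fw_j\,de_j=1+O(\eta).\tag{1}$$

In particular, the $x$-marginal of $\mu$ has density $1+O(\eta)$.

Call $\omega$ *good* if $w_0w_1w_2>0$. For good $\omega$, view the plane $e_j$ as a map $N_j\to M$. These three maps agree up to $O(\eta)$ on overlaps: near $u$ they are close to the plane $x$, and near $v$ to the plane $y$. Patching them with a partition of unity and centres of mass gives a continuous map

$$f_\omega:N_0\cup N_1\cup N_2\to M,\qquad f_\omega\approx e_j\ \text{ on }N_j .$$

### Step 2. Matching by a time change

Let $A_j\subset N_{j-1}\cup N_{j+1}$ be the 2-neighbourhood of $C_j$, an annulus. Let $\zeta_j$ be the isometry of $A_j$ that reflects across $C_j$ and translates by 1 in the direction of the boundary orientation.

**Claim.** *For each $j$ there is a measure on pairs $(\omega,\omega')$, with both marginals equal to $\mu$, such that almost every pair satisfies*

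$$f_{\omega'}\approx f_\omega\circ\zeta_j\quad\text{on }A_j.\tag{2}$$

*Proof.* We treat $j=0$; the other cases are the same. Let $B\subset F^4$ be the open set of $b=(x,y,e_1,e_2)$ with $w_1w_2>0$, and put $d\beta=w_1w_2\,db$. The projection of $\mu$ to $B$ is $\theta_0\beta$.

For $b\in B$, the planes $e_1,e_2$ send the two halves of $C_0$ to long geodesic arcs. Their ends agree up to $O(\eta)$ in position and direction. By the closing lemma, these arcs are $O(\eta)$-close in position and direction to an oriented closed geodesic $\alpha$. It depends locally constantly on $b$. Let $B_\alpha$ be the set of $b$ giving $\alpha$.

Fix a lift $\tilde\alpha$, with stabilizer $\Gamma_\alpha\cong\mathbb Z$ in $\Gamma$. A loop freely homotopic to $\alpha$ has exactly one closed lift to $\Gamma_\alpha\backslash\mathbb H^n$. So each $b\in B_\alpha$ has exactly one lift to $(\Gamma_\alpha\backslash G)^4$ with the same weights $w_1,w_2$.

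A generator of $\Gamma_\alpha$ rotates the normal space of $\tilde\alpha$ by an element of $SO(n-1)$. Because $n-1$ is even, this element is a direct sum of rotations of 2-planes. Let $z_t\in G$ translate by $t$ along $\tilde\alpha$ and rotate each of these 2-planes by $\pi t$.

Then $z_t$ commutes with $\Gamma_\alpha$. It therefore acts on the left on $(\Gamma_\alpha\backslash G)^4$, preserving Haar measure and the weights. This defines a smooth flow on each $B_\alpha$, and so on $B$, that preserves $\beta$.

Let $Z$ be the generator of this flow. **The vector field $Z/\theta_0$ preserves $\theta_0\beta$.** By (1) it is complete, and its time-one map has the form

$$\tau(b)=z_{s(b)}b,\qquad s(b)=1+O(\eta).$$

Choose $b$ according to $\theta_0\beta$. Complete $b$ to $\omega$, and $\tau(b)$ to $\omega'$, choosing each missing coordinate $e_0$ independently with its probability density $w_0/\theta_0$. Both marginals of the resulting measure are $\mu$.

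To check (2), lift the maps on $A_0$ to $\Gamma_\alpha\backslash\mathbb H^n$. Their images lie within bounded distance of the core geodesic, so
$$f_{\omega'}\approx z_{s(b)}f_\omega\approx z_1f_\omega .$$
On the ball of radius 3 about any point of $C_0$, the map $f_\omega$ is $O(\eta)$-close to a plane that carries $C_0$ along the core geodesic. The isometry $z_1$ translates by 1 and acts by $-I$ on the normal space. So it acts on every such plane exactly as $\zeta_0$ does. Hence $z_1f_\omega\approx f_\omega\circ\zeta_0$. ∎

### Step 3. Assembly

Since $F$ is compact, we can partition the good $\omega$ into finitely many Borel classes $I$, with $f_\omega\approx f_{\omega'}$ within each class. Arrange that each class lies inside or outside $\{x\in V\}$. Choose one map $f_I$ from each class.

Put $\lambda_I=\mu(I)$, and let $\lambda^j_{IJ}$ be the mass of $I\times J$ for the $j$-th measure of the Claim. Then

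$$\sum_J\lambda^j_{IJ}=\lambda_I=\sum_J\lambda^j_{JI}.$$

This is a finite homogeneous linear system with integer coefficients. So we may replace our solution by a nonnegative integer solution with the same zero entries and almost the same ratios.

Take $\lambda_I$ black and $\lambda_I$ white copies of $P$, each carrying the map $f_I$. For each $j,I,J$, glue $\lambda^j_{IJ}$ black copies of class $I$ to as many white copies of class $J$ along $C_j$. In each gluing, identify $p$ in the white cuff with $\zeta_j(p)$ in the black cuff. The equations allow every cuff to be used exactly once.

The result is a closed hyperbolic surface, which we orient by reversing the white copies. By (1), for large $R$ at least a fraction $c$ of its pants have $x\in V$. The same is then true of some connected component $S$.

By (2), after a change of size $O(\eta)$ in thin collars of the cuffs, the maps $f_I$ fit together into a continuous map $f:S\to M$. Put $\rho=f_*$.

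### Step 4. The map is nearly geodesic

The lifted cuffs divide $\tilde S=\mathbb H^2$ into *tiles*. We first show, as in [KM1, §2], that a unit segment crosses $O(R)$ tiles. It suffices to treat a segment of length $1/100$.

Two boundary lines of a tile are far apart unless a seam joins them. If a seam joins them, consider the point on one line at signed distance $t$ from the seam. Its distance $d$ from the other line satisfies
$$\sinh d=(2+o(1))\,e^{-\ell/2}\cosh t .$$
So when our segment crosses a tile, it enters and leaves at signed distances $t,t'$ from one seam, with $|t|,|t'|<\ell/2-4$ and $|t-t'|\le1/100$.

Measure these distances to the left of the direction of travel. Along a boundary line the seams are spaced $\ell$ apart, and our gluing displaces the seams of the next tile one unit to the left. So if the segment crosses the next tile, it enters with parameter $t'-1$. The parameter thus drops by more than $1/2$ at each crossing. It stays in an interval of length $\ell$, so there are $O(R)$ crossings.

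Each tile $T$ carries a map $f_T$ from its 2-neighbourhood to $M$, induced by its map $f_I$. By (2), the maps of adjacent tiles agree up to $O(\eta)$ within distance 2 of their common line.

Let $p\in T$ and $d(p,p')\le1$. The point $p'$ is within distance 1 of every line crossed by $[p,p']$. Comparing the maps of successive tiles at $p'$ gives
$$d\big(f(p'),f_T(p')\big)=O(R\eta)=O(1/R).$$
On $B(p,1)$ the map $f_T$ is $O(\eta)$-close to a plane. So the lift $\tilde f:\mathbb H^2\to\mathbb H^n$ has the following property:

$$\text{on every unit ball, }\tilde f\text{ is within }O(1/R)\text{ of an isometric embedding.}\tag{3}$$

### Step 5. The limit set and the marks

Take any sequence of such lifts with $R\to\infty$. Compose them on both sides with arbitrary isometries, keeping $\tilde f(o)$ bounded. By (3), a subsequence converges locally uniformly to a map $\iota$ that preserves distances on every unit ball. Such a map sends geodesics to geodesics, so $\iota$ is an isometric embedding.

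It follows that, for any fixed $D$ and all large $R$, the map $\tilde f$ changes distances of size at most $D$ by at most 1. By the local-to-global principle for quasigeodesics [CDP, Ch. 3], $\tilde f$ is then a quasi-isometric embedding, with constants independent of $R$.

Hence $\rho$ is injective and convex cocompact, and its limit set is the image of the quasisymmetric boundary map $\partial\tilde f$. By the Morse lemma, $\partial\tilde f\to\partial\iota$ uniformly along any subsequence as above.

*The limit set.* Use upper half-space coordinates with $\partial\tilde f(\infty)=\infty$. We claim that $\varphi=\partial\tilde f|_{\mathbb R}$ satisfies the hypothesis of (F7) for large $R$.

Otherwise, take a sequence of violating triples $(a,b,x)$ with $R\to\infty$. Normalize by similarities so that $x=0$, $b=1$, $\varphi(0)=0$ and $|\varphi(1)|=1$. The Morse lemma keeps $\tilde f(o)$ bounded. So a subsequence of the maps $\varphi$ converges, uniformly on bounded sets, to a Möbius embedding fixing $\infty$. By the normalization, this limit is a Euclidean isometric embedding.

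Since $|a|\le1/\sigma$, we get $|\varphi(a)|-|a|\to0$, a contradiction. By (F7), the limit set is a $(1+\epsilon)$-quasicircle for large $R$.

*The marks.* Consider a pair of pants of $S$ with $x=\Gamma g$ and $g\in\tilde V$. Place a lift of its centre $u$ at $o$, with edge $j$ pointing to $\xi_j$. Compose $\tilde f$ with an element of $\Gamma$ so that $\tilde f\approx g$ on $B(o,1/2)$.

As $R\to\infty$, the three boundary lines of the hexagon tend to the geodesics $(\xi_j,\xi_{j+1})$. By the convergence above, the distance between $\partial\tilde f$ and $g|_{\partial\mathbb H^2}$ tends to zero, uniformly over all such pants. The fixed points of the three conjugated cuff elements therefore approach the pairs $\{g\xi_j,g\xi_{j+1}\}$.

The point $g\xi_j$ stays in a fixed compact subset of $U_j$. So for large $R$, every pair of pants with $x\in V$ is $U$-marked. This proves Proposition 1. ∎

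**Remark.** The parity of $n$ is used only to define $z_t$ in Step 2. Sections 2 and 3 apply in every dimension $n\ge3$ in which Proposition 1 holds. Kahn and Rao [KR] have constructed surface subgroups in even dimensions, but we do not prove Proposition 1 there.
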